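\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\SC}{\mathscr{S}}
\newcommand{\RO}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Composition in the Weyl calculus on graded groups]{A Short Proof of the Composition Theorem for the Weyl Calculus on Graded Groups}
\author{Claude}
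\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the composition theorem of Federico, Rottensteiner and Ruzhansky for $\tau$-quantized, and in particular Weyl-quantized, pseudo-differential operators on a graded Lie group. On convolution kernels, a change of quantization is the time-one flow of a vector field that lowers the order by $\rho-\delta$. Taylor's formula in one variable shows that such flows preserve the classes $S^m_{\rho,\delta}$, and the composite symbol is obtained from these flows and one pointwise product. We use neither estimates for singular kernels nor the Kohn-Nirenberg composition theorem. The proof covers all $0\le\delta<\rho\le1$, which removes the original restriction $\delta<\rho/v_n$, where $v_n$ is the largest dilation weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantizations
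\[
\Op^\tau(\sigma)f(x)=\frac1{(2\pi)^n}\iint e^{i(x-y)\xi}\,\sigma\bigl(x-\tau(x-y),\xi\bigr)f(y)\,dy\,d\xi,\qquad \tau\in[0,1],
\]
on $\R^n$ include those of Kohn-Nirenberg ($\tau=0$) and Weyl ($\tau=\frac12$). Their calculus can be built on two classical facts (see \cite[Ch.~XVIII]{H} and \cite[\S 23]{Sh}):
\begin{itemize}
\item[--] the passage from $\tau$ to $\tau'$ is given on symbols by $\exp\bigl(i(\tau'-\tau)\,\partial_x\cdot\partial_\xi\bigr)$;
\item[--] the operator $\Op^0(\sigma_1)\Op^1(\sigma_2)$ has the amplitude $\sigma_1(x,\xi)\sigma_2(y,\xi)$.
\end{itemize}

On a graded Lie group $G$, symbols are fields of operators $\sigma(x,\pi)$ indexed by $G\times\widehat G$, an idea that goes back to Taylor~\cite{T}. Fischer and Ruzhansky~\cite{FR} defined the classes $S^m_{\rho,\delta}(G)$ and developed their Kohn-Nirenberg calculus. M\u{a}ntoiu and Ruzhansky~\cite{MR} attached to a map $\tau:G\to G$ the quantization
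\begin{equation}\label{eq:quant}
\Op^\tau(\sigma)f(x)=\int_{\widehat G}\mathrm{Tr}\Bigl(\int_G\pi(y^{-1}x)\,\sigma\bigl(x\tau(y^{-1}x)^{-1},\pi\bigr)f(y)\,dy\Bigr)d\mu(\pi).
\end{equation}
Federico, Rottensteiner and Ruzhansky~\cite{FRR} then established the calculus for a family of polynomial maps $\tau$, including the Weyl-type choice $\tau(x)=\exp(\frac12\log x)$. Their main result \cite[\S4.4]{FRR} says that composition of operators induces a continuous map $S^{m_1}_{\rho,\delta}\times S^{m_2}_{\rho,\delta}\to S^{m_1+m_2}_{\rho,\delta}$ with an explicit asymptotic expansion, provided $\delta<\rho/v_n$. They announce the removal of this restriction for the Heisenberg group.

The proof in \cite{FRR} expands two singular kernels at once and estimates three kinds of remainder integrals. A remark in \cite[\S4.3]{FRR} indicates a shorter route: combine their change of quantization theorem with the Kohn-Nirenberg composition theorem of \cite{FR}. Both of these theorems rest in turn on the pointwise kernel estimates of \cite[\S5.4]{FR}, on the Taylor inequality of Folland and Stein~\cite{FS}, and on approximation by smoothing symbols.

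\begin{questions}\leavevmode
\begin{itemize}
\item[(Q1)] Can the composition theorem be derived directly from the definition of the symbol classes, without these tools?
\item[(Q2)] Does it hold for all $0\le\delta<\rho\le1$ on every graded group?
\end{itemize}
\end{questions}

Theorem~\ref{thm:comp} and its proof answer both questions in the affirmative. A change of quantization replaces the kernel $\kappa(x,y)$ associated with a symbol by $\kappa(x\phi(y),y)$, for a polynomial map $\phi$. This is the time-one flow of
\[
V=\sum_j\phi_j(y)X_{j,x},
\]
and $V$ lowers the order by $\rho-\delta$, by the very definition of the classes. In the Taylor remainder of the flow, the substitution acts only on $V^K\kappa$. For large $K$ this is a function with as much smoothness and decay in $y$ as we like, so the chain rule is enough to estimate it. No singularity has to be examined. This gives Proposition~\ref{prop:flow}, and the composition theorem follows from it by algebra. The only analysis on $G$ that we import consists of the properties (S1) and (S2) of Sobolev spaces stated below, and the Plancherel theorem, which translates symbols into kernels.

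Several of the ideas are borrowed. The plan of the proof is to carry the two Euclidean facts above over to $G$. Amplitudes have been used for nonlinear $\tau$ on $\R^n$ in \cite{ER}, and for operator-valued symbols of type $(1,0)$, together with kernel estimates, in \cite{FFF}. Absorbing a finite loss by expanding further is a standard device, which also appears in \cite{FR,FRR}. Lemma~\ref{lem:basic} is essentially \cite[Thms.~5.2.15 and 5.2.22]{FR}, and Lemma~\ref{lem:compare} is a finite-order form of the familiar description of smoothing symbols; we prove both. Our contribution is to arrange the argument around the flow of $V$, so that these two elementary lemmas suffice.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:symbols} treats the symbol classes, and Section~\ref{sec:calculus} develops the calculus. Section~\ref{sec:seminorms}, which is not part of the proof, explains why the seminorms must be taken in their original form from \cite{FR}.

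\section{Preliminaries}\label{sec:prelim}

\subsection{Graded groups and homogeneous polynomials}

We refer to \cite[Ch.~1]{FS} and \cite[Ch.~3]{FR} for this subsection. Let $G$ be a graded group with identity $e$ and dilations $D_r$. Fix a basis $X_1,\dots,X_n$ of its Lie algebra with $D_rX_j=r^{v_j}X_j$, where $v_1\le\dots\le v_n$ are positive integers. We use exponential coordinates and put $Q=\sum v_j$ and $[\alpha]=\sum v_j\alpha_j$. We regard $X_j$ as a left-invariant vector field and write $\tilde X_j$ for the right-invariant one. The convolution $f*k(x)=\int f(y)k(y^{-1}x)\,dy$ satisfies
\begin{equation}\label{eq:Xconv}
X_j(f*k)=f*X_jk,\qquad (X_jf)*k=f*\tilde X_jk.
\end{equation}

The operators $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ with $[\alpha]=d$ form a basis of the left-invariant differential operators homogeneous of degree $d$. Let $q_\alpha$ be the dual polynomials: $X^\beta q_\alpha(e)$ is $1$ if $\beta=\alpha$ and $0$ otherwise. Put $\tilde q_\alpha(y)=q_\alpha(y^{-1})$. Each of the families $(q_\alpha)_{[\alpha]=d}$ and $(\tilde q_\alpha)_{[\alpha]=d}$ is a basis of the polynomials homogeneous of degree $d$. For a homogeneous polynomial $q$ there is a finite decomposition
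\begin{equation}\label{eq:coproduct}
q(zw)=\sum q'(z)q''(w),\qquad \deg q'+\deg q''=\deg q,
\end{equation}
into homogeneous polynomials. Degrees always refer to the dilations.

Throughout, $H$ is either $G$ or the graded group $G\times G$. We use the same notation on $G\times G$, with the basis $X_{1,x_1},\dots,X_{n,x_1},X_{1,x_2},\dots,X_{n,x_2}$.

\subsection{Taylor series}

For $u\in H$ consider the formal series
\[
E(u)=\sum_\alpha q_\alpha(u)X^\alpha .
\]
If $f$ is a polynomial, expanding $f(x\,\cdot)$ in the basis $(q_\alpha)$ gives $E(u)f(x)=f(xu)$. A formal series $\sum c_\alpha X^\alpha$ is determined by its action on polynomials. Hence
\begin{equation}\label{eq:E}
E(u)=\exp\Bigl(\sum_j u_jX_j\Bigr),\qquad E(u)E(u')=E(uu'),
\end{equation}
and on $G\times G$ we have $E(u_1,u_2)=\sum_{\alpha,\beta}q_\alpha(u_1)q_\beta(u_2)X_{x_1}^\alpha X_{x_2}^\beta$.

\section{Symbol classes and Sobolev spaces}\label{sec:symbols}

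From now on $0\le\delta<\rho\le1$ and $\eps=\rho-\delta$.

\subsection{Sobolev spaces}

Fix a positive Rockland operator $\RO$ of homogeneous degree $\nu$. The space $L^2_s\subset\SC'(G)$ is the completion of $\SC(G)$ for the norm $\|f\|_s=\|(I+\RO)^{s/\nu}f\|_{L^2}$, which increases with $s$. We use the following facts from \cite[\S\S4.3--4.4]{FR}.
\begin{itemize}
\item[(S1)] Each $(I+\RO)^{s/\nu}$ is an automorphism of $\SC(G)$, and $L^2_{-s}$ is the dual of $L^2_s$.
\item[(S2)] If $s>Q/2+[\gamma]$, then $X^\gamma$ maps $L^2_s$ continuously into the space of bounded continuous functions.
\end{itemize}
For $k\in\SC'(G)$ put
\[
\|k\|_{s\to t}=\sup\bigl\{\|f*k\|_t: f\in\SC(G),\ \|f\|_s\le1\bigr\}.
\]
By (S2) and duality, $L^1\subset L^2_{-Q}$ continuously. Letting $f$ run through an approximate identity, we get
\begin{equation}\label{eq:dirac}
\|k\|_t\le C\|k\|_{-Q\to t}.
\end{equation}

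\subsection{H\"ormander classes and associated kernels}

A symbol $\sigma$ and its associated kernel $\kappa$ are related by the group Fourier transform: $\sigma(x,\pi)=\widehat{\kappa(x)}(\pi)$, where $\kappa(x)=\kappa(x,\cdot)$. The difference operator $\Delta^\alpha$ is, by definition, multiplication of the kernel by $\tilde q_\alpha(y)$. The product $\sigma_1\sigma_2$ has the kernel $\kappa_2(x)*\kappa_1(x)$. By the Plancherel theorem,
\[
\|k\|_{s\to t}=\esssup_{\pi\in\widehat G}\bigl\|\pi(I+\RO)^{t/\nu}\,\widehat k(\pi)\,\pi(I+\RO)^{-s/\nu}\bigr\|.
\]
Thus, for $H=G$, the following is the class $S^m_{\rho,\delta}(G)$ of \cite[Def.~5.2.11]{FR}, written in terms of kernels. We identify symbols with their kernels.

\begin{definition}\label{def:S}
The class $S^m(H)$ consists of the weakly smooth families $H\ni x\mapsto\kappa(x)\in\SC'(G)$ for which the seminorms
\begin{equation}\label{eq:seminorm}
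\sup_{x\in H}\bigl\|\tilde q_\alpha X_x^\beta\kappa(x)\bigr\|_{s+m-\rho[\alpha]+\delta[\beta]\,\to\, s}
\end{equation}
are finite for all multi-indices $\alpha,\beta$ and all $s\in\R$.
\end{definition}

By \eqref{eq:dirac}, such a family is a tempered distribution on $H\times G$. By Taylor's formula in $x$, it is of class $C^r$ for all the norms $\|\cdot\|_{s+m'\to s}$, once $m'$ is large in terms of $r$.

Let $\kappa^*(x,y)=\overline{\kappa(x,y^{-1})}$, the kernel of $\sigma^*$, and let $(\diag\kappa)(x)=\kappa(x,x)$ when $H=G\times G$. Directly from the definition, the inclusions $S^m(H)\subset S^{m'}(H)$, $m\le m'$, and the following maps are continuous:
\begin{itemize}
\item[(a)] $q(y)X^\beta_x:S^m(H)\to S^{m-\rho\deg q+\delta[\beta]}(H)$, for a homogeneous polynomial $q$;
\item[(b)] $\diag:S^m(G\times G)\to S^m(G)$, because $X_j\diag=\diag\,(X_{j,x_1}+X_{j,x_2})$;
\item[(c)] $\kappa\mapsto\kappa^*$ on $S^m(H)$, because $\|k^*\|_{s\to t}=\|k\|_{-t\to-s}$.
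\end{itemize}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(i)] For $\kappa\in S^m(G)$, the operator $\Op(\kappa)f(x)=(f*\kappa(x))(x)$ is continuous on $\SC(G)$.
\item[(ii)] The formula $(a\otimes b)(x_1,x_2)=b(x_2)*a(x_1)$ defines a continuous bilinear map $S^{m_1}(G)\times S^{m_2}(G)\to S^{m_1+m_2}(G\times G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F(x',x)=(f*\kappa(x'))(x)$. By \eqref{eq:coproduct},
\[
q\,X_{x'}^\beta F(x',\cdot)=\sum (q'f)*\bigl(q''X^\beta_{x'}\kappa(x')\bigr).
\]
Each Sobolev norm of the right side is bounded, uniformly in $x'$, by a Schwartz seminorm of $f$. By (S2), so is the supremum of each $X_x^\gamma(q(x)X_{x'}^\beta F)$. Now put $x'=x$.

(ii) Let $k=a(x_1)$. By (c) and (i), convolution with $k^*$ is continuous on $\SC(G)$. So $h*k$ is defined for every $h\in\SC'(G)$ by
\begin{equation}\label{eq:conv}
\langle h*k,g\rangle=\bigl\langle h(z),\langle k(w),g(zw)\rangle\bigr\rangle,\qquad g\in\SC(G),
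\end{equation}
and $f*(h*k)=(f*h)*k$ for $f\in\SC(G)$. Hence
\[
\|b(x_2)*a(x_1)\|_{s\to s''}\le\|b(x_2)\|_{s\to s'}\,\|a(x_1)\|_{s'\to s''}.
\]
The product rule, \eqref{eq:coproduct} and \eqref{eq:conv} give
\begin{equation}\label{eq:leibniz}
q(y)X_{x_1}^\alpha X_{x_2}^\beta(a\otimes b)=\sum(q''X_x^\alpha a)\otimes(q'X_x^\beta b).
\end{equation}
Apply the preceding inequality to each term and use (a).
\end{proof}

\subsection{Kernels of very negative order}

For $l\in\N_0$, let $B^l$ be the space of functions $\kappa\in C^l(H\times G)$ with
\[
|\kappa|_l:=\max_{|\alpha|\le l,\ |\beta|+|\gamma|\le l}\ \sup_{x,y}\bigl|y^\alpha X_x^\beta X_y^\gamma\kappa(x,y)\bigr|<\infty .
\]
The next lemma compares the scales $B^l$ and $S^m(H)$. The size of the losses will not matter.

\begin{lemma}\label{lem:compare}\leavevmode
\begin{itemize}
\item[(i)] Given $l$, we have $S^m(H)\subset B^l$ continuously for all sufficiently negative $m$.
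\item[(ii)] Given $m,\alpha,\beta,s$, there are $l$ and $C$ such that the seminorm \eqref{eq:seminorm} is at most $C|\kappa|_l$ for all $\kappa\in B^l$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (S2) and \eqref{eq:dirac},
\[
\bigl\|X_y^\gamma\bigl(\tilde q_\alpha X_x^\beta\kappa(x)\bigr)\bigr\|_{L^\infty}\le C\bigl\|\tilde q_\alpha X_x^\beta\kappa(x)\bigr\|_{-Q\to Q+[\gamma]} .
\]
The right side is bounded by a seminorm of $S^m(H)$ if $m+\delta[\beta]+[\gamma]\le-2Q$. By the Leibniz rule, finitely many of these estimates bound all the distributional derivatives occurring in $|\kappa|_{l+1}$. In particular $\kappa$ is of class $C^l$, and (i) follows.

(ii) Let $k=\tilde q_\alpha X_x^\beta\kappa(x)$. It suffices to bound $\|k\|_{-r\nu\to r\nu}$ for a large integer $r$. By \eqref{eq:Xconv} there is a differential operator $P$ with polynomial coefficients, depending only on $r$, such that
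\[
(I+\RO)^r\bigl(((I+\RO)^rf)*k\bigr)=f*Pk .
\]
Now (S1) and Young's inequality give $\|k\|_{-r\nu\to r\nu}\le\|Pk\|_{L^1}\le C|\kappa|_l$ for large $l$.
\end{proof}

\section{Symbolic calculus}\label{sec:calculus}

\subsection{Admissible quantizing functions}

Let $\PP(H)$ be the set of polynomial maps $\phi:G\to H$ that commute with the dilations. Equivalently, each coordinate $\phi_j$ is a polynomial, possibly zero, homogeneous of the same degree as the basis vector $X_j$. This set is a group under pointwise multiplication, and $\phi^{-1}$ always denotes the pointwise inverse.

We admit every $\tau\in\PP(G)$ as a quantizing function. Condition (HP) of \cite{FRR} asks that each $\tau_j$ be either zero or a nonzero multiple of $y_j$ plus a homogeneous polynomial of degree $v_j$ in $y_1,\dots,y_{j-1}$. So (HP) implies $\tau\in\PP(G)$. The constant map $e$ and the map $\iota(y)=y$ belong to $\PP(G)$.

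For $\phi\in\PP(H)$ put
\[
U_\phi\kappa(x,y)=\kappa(x\phi(y),y).
\]
The underlying change of variables preserves Haar measure and is polynomial, with polynomial inverse. Thus $U_\phi$ acts on $\SC(H\times G)$ and on $\SC'(H\times G)$, and $U_\phi U_\psi=U_{\phi\psi}$.

As in \cite[\S3.3]{FRR}, formula \eqref{eq:quant} means that $\Op^\tau(\kappa):\SC(G)\to\SC'(G)$ has the Schwartz kernel
\begin{equation}\label{eq:kernel}
\kappa\bigl(x\tau(y^{-1}x)^{-1},y^{-1}x\bigr)=(U_{\tau^{-1}}\kappa)(x,y^{-1}x).
\end{equation}
Hence $\Op^e=\Op$, each map $\Op^\tau$ is injective, and
\begin{equation}\label{eq:change}
\Op^\tau(\kappa)=\Op^{\tau'}(U_{\tau'\tau^{-1}}\kappa),\qquad\tau,\tau'\in\PP(G).
\end{equation}

\subsection{Change of quantization}

\begin{proposition}\label{prop:flow}
Let $\phi\in\PP(H)$ and $m\in\R$. Then $U_\phi\kappa\sim E(\phi(y))\kappa$, in the sense that for every $N\in\N_0$ the map
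\begin{equation}\label{eq:remainder}
\kappa\longmapsto U_\phi\kappa-\sum_{[\alpha]<N}q_\alpha(\phi(y))X_x^\alpha\kappa
\end{equation}
is continuous from $S^m(H)$ to $S^{m-N\eps}(H)$. In particular, taking $N=0$, $U_\phi$ is an automorphism of $S^m(H)$ with inverse $U_{\phi^{-1}}$.
\end{proposition}

\begin{proof}
Let $V=\sum_j\phi_j(y)X_{j,x}$. By (a), $V$ lowers the order by at least $\eps$. Its flow is
\[
U_t\kappa(x,y)=\kappa\bigl(x\exp(t\log\phi(y)),y\bigr).
\]
We have $\partial_tU_t=U_tV$ on $\SC(H\times G)$, and hence on $\SC'(H\times G)$ by duality. Taylor's formula in $t$ gives, for $K>N$,
\begin{equation}\label{eq:taylor}
U_\phi\kappa=\sum_{k<K}\frac{V^k\kappa}{k!}+R_K\kappa,\qquad
R_K\kappa=\int_0^1\frac{(1-t)^{K-1}}{(K-1)!}\,U_tV^K\kappa\,dt .
\end{equation}
By \eqref{eq:E}, the sums in \eqref{eq:taylor} and \eqref{eq:remainder} differ by finitely many terms $q(y)X_x^\alpha\kappa$ with $\deg q=[\alpha]\ge N$. By (a), each of these is continuous from $S^m(H)$ to $S^{m-N\eps}(H)$.

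It remains to treat $R_K$. The substitution $U_t$ commutes with left translations in $x$. So, by the chain rule, a derivative $X_x^\beta X_y^\gamma U_th$ is a linear combination of terms $U_tX_x^{\beta'}X_y^{\gamma'}h$, with coefficients that are polynomials in $(t,y)$ and do not depend on $x$. Thus for each $l$ there is an $l'$ with
\[
|U_th|_l\le C|h|_{l'},\qquad h\in B^{l'},\quad 0\le t\le1 .
\]
Since $V^K$ maps $S^m(H)$ to $S^{m-K\eps}(H)$, Lemma~\ref{lem:compare}(i) shows that
\begin{equation}\label{eq:RK}
R_K:S^m(H)\to B^l\quad\text{is continuous when $K$ is large in terms of $l$.}
\end{equation}
As $l$ is arbitrary, \eqref{eq:taylor} and \eqref{eq:RK} show that $U_\phi\kappa$ is a weakly smooth family. Finally, given a seminorm of $S^{m-N\eps}(H)$, choose $l$ by Lemma~\ref{lem:compare}(ii), and then $K$ by \eqref{eq:RK}. This bounds the given seminorm of $R_K\kappa$, and hence of \eqref{eq:remainder}, by finitely many seminorms of $\kappa$ in $S^m(H)$.
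\end{proof}

By \eqref{eq:change}, the class of operators $\Op^\tau(S^m(G))$ is therefore independent of $\tau\in\PP(G)$. By Lemma~\ref{lem:basic}(i), its elements are continuous on $\SC(G)$.

\subsection{The symbol of the adjoint}

We record in passing that adjoints are covered too. By \eqref{eq:kernel}, $\Op^\tau(\kappa)^*=\Op^{\tilde\tau}(\kappa^*)$ with $\tilde\tau(y)=\tau(y^{-1})y$, as observed in \cite{MR}. So the $\tau$-symbol of the adjoint is $U_{\tau\tilde\tau^{-1}}\kappa^*$. It lies in $S^m(G)$ and has the expansion $E\bigl(\tau(y)y^{-1}\tau(y^{-1})^{-1}\bigr)\kappa^*$, in agreement with \cite[\S4.3]{FRR}.

\subsection{The composition of symbols}

Following \cite{FRR}, put
\[
p_1(y,z)=\tau(y)\tau(z^{-1}y)^{-1},\qquad p_2(y,z)=\tau(y)y^{-1}z\tau(z)^{-1}.
\]
These maps are polynomial in $(z,z^{-1}y)$ and commute with the dilations. So there are unique real coefficients such that
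\begin{equation}\label{eq:coeff}
\begin{aligned}
q_\alpha(p_1(y,z))&=\sum_{[\alpha_1]+[\alpha_2]=[\alpha]}c^\alpha_{\alpha_1,\alpha_2}\,\tilde q_{\alpha_1}(z)\,\tilde q_{\alpha_2}(z^{-1}y),\\
q_\beta(p_2(y,z))&=\sum_{[\beta_1]+[\beta_2]=[\beta]}d^{\,\beta}_{\beta_1,\beta_2}\,\tilde q_{\beta_1}(z^{-1}y)\,\tilde q_{\beta_2}(z).
\end{aligned}
\end{equation}
For symbols $\sigma_1,\sigma_2$ let
\[
\omega_{\alpha,\beta}=\sum_{\substack{[\alpha_1]+[\alpha_2]=[\alpha]\\ [\beta_1]+[\beta_2]=[\beta]}}c^\alpha_{\alpha_1,\alpha_2}\,d^{\,\beta}_{\beta_1,\beta_2}\,\bigl(\Delta^{\alpha_2}\Delta^{\beta_1}X^\alpha\sigma_1\bigr)\bigl(\Delta^{\beta_2}\Delta^{\alpha_1}X^\beta\sigma_2\bigr).
\]

\begin{theorem}\label{thm:comp}
Let $0\le\delta<\rho\le1$, $m_1,m_2\in\R$ and $\tau\in\PP(G)$. For $\sigma_1\in S^{m_1}_{\rho,\delta}(G)$ and $\sigma_2\in S^{m_2}_{\rho,\delta}(G)$ there is a unique $\sigma\in S^{m_1+m_2}_{\rho,\delta}(G)$ with
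\[
\Op^\tau(\sigma)=\Op^\tau(\sigma_1)\Op^\tau(\sigma_2).
\]
For all $M,N\in\N_0$ and $L=\min\{M,N\}$,
\begin{equation}\label{eq:expansion}
\sigma-\sum_{[\alpha]\le M,\ [\beta]\le N}\omega_{\alpha,\beta}\ \in\ S^{m_1+m_2-(\rho-\delta)(L+1)}_{\rho,\delta}(G).
\end{equation}
Both $\sigma$ and this remainder are continuous bilinear functions of $(\sigma_1,\sigma_2)$ with values in the stated classes.

If the associated kernels $\kappa_1,\kappa_2$ lie in $\SC(G\times G)$, then so does the kernel $\kappa$ of $\sigma$. In this case $\sigma(x,\pi)=\int_G\kappa(x,y)\pi(y)^*dy$ with
\begin{equation}\label{eq:integral}
\kappa(x,y)=\int_G\kappa_1\bigl(xp_1(y,z),z^{-1}y\bigr)\,\kappa_2\bigl(xp_2(y,z),z\bigr)\,dz,
\end{equation}
and both integrals converge absolutely.
\end{theorem}

\begin{proof}
\emph{Step 1: an exact formula.} Let $T_j=\Op^\tau(\kappa_j)$, and put
\[
a=U_{\tau^{-1}}\kappa_1,\qquad b=U_{\iota\tau^{-1}}\kappa_2,\qquad \vartheta=U_{(e,\iota^{-1})}(a\otimes b).
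\]
By Proposition~\ref{prop:flow} and Lemma~\ref{lem:basic}(ii), these lie in $S^{m_1}(G)$, $S^{m_2}(G)$ and $S^{m_1+m_2}(G\times G)$. By \eqref{eq:change}, $T_1=\Op(a)$ and $T_2=\Op^\iota(b)$. The Schwartz kernel of $\Op^\iota(b)$ is $b(y,y^{-1}x)$, that is,
\[
\langle\Op^\iota(b)f,g\rangle=\int_Gf(y)\,\langle b(y),g(y\,\cdot)\rangle\,dy,\qquad f,g\in\SC(G).
\]
For fixed $x_1\in G$, this formula and \eqref{eq:conv}, followed by \eqref{eq:change}, give
\begin{equation}\label{eq:frozen}
(T_2f)*a(x_1)=\Op^\iota\bigl((a\otimes b)(x_1,\cdot)\bigr)f=\Op\bigl(\vartheta(x_1,\cdot)\bigr)f .
\end{equation}
Here we used $\vartheta(x_1,\cdot)=U_{\iota^{-1}}\bigl((a\otimes b)(x_1,\cdot)\bigr)$. This holds for every $x_1$, because the two sides are weakly continuous in $x_1$ and define the same distribution.

Now \eqref{eq:frozen} is an identity between Schwartz functions. Evaluating it at the point $x_1$ gives $T_1T_2=\Op(\diag\vartheta)$. By \eqref{eq:change} once more, $T_1T_2=\Op^\tau(\kappa)$ with
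\begin{equation}\label{eq:exact}
\kappa=U_\tau\,\diag\,U_{(e,\iota^{-1})}\bigl(U_{\tau^{-1}}\kappa_1\otimes U_{\iota\tau^{-1}}\kappa_2\bigr).
\end{equation}
Every operation in \eqref{eq:exact} is continuous, by Proposition~\ref{prop:flow}, Lemma~\ref{lem:basic}(ii) and (b). So $\kappa\in S^{m_1+m_2}(G)$ depends bilinearly and continuously on $(\kappa_1,\kappa_2)$. It is unique because $\Op^\tau$ is injective.

If $\kappa_1,\kappa_2\in\SC(G\times G)$, then $T_1$, $T_2$ and hence $T_1T_2$ have integral kernels in $\SC(G\times G)$. Thus $\kappa\in\SC(G\times G)$, and \eqref{eq:exact}, read pointwise, is \eqref{eq:integral}.

\medskip
\emph{Step 2: the expansion.} Consider left-invariant differential operators in $(x_1,x_2)$ whose coefficients are polynomials in two further variables $w,z\in G$. Define a linear map $\Phi$ on them by
\[
\Phi\bigl(P_1(w)P_2(z)X_{x_1}^\alpha X_{x_2}^\beta\bigr)=(P_1X_x^\alpha\kappa_1)\otimes(P_2X_x^\beta\kappa_2).
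\]
We say that such a term has weight $j$ if $\deg P_1+\deg P_2=[\alpha]+[\beta]=j$. By (a) and Lemma~\ref{lem:basic}(ii), it then lies in $S^{m_1+m_2-j\eps}(G\times G)$ and depends continuously on $(\kappa_1,\kappa_2)$. From \eqref{eq:leibniz} and (b) we have
\begin{equation}\label{eq:rules}
q(y)A\,\Phi(B)=\Phi\bigl(q(zw)AB\bigr),\qquad E(u)\diag=\diag E(u,u),
\end{equation}
for every polynomial $q$ and every left-invariant differential operator $A$ on $G\times G$.

Expand each of the four substitutions in \eqref{eq:exact} by Proposition~\ref{prop:flow}, keeping the terms of degree at most $L$. Every product containing a remainder, and every term of weight greater than $L$, is a continuous bilinear map into $S^{m_1+m_2-(L+1)\eps}(G)$. Up to such terms, \eqref{eq:rules} shows that $\kappa$ is the part of weight at most $L$ of the formal series
\[
\diag\Phi\Bigl(E\bigl(\tau(y),\tau(y)\bigr)\,E\bigl(e,y^{-1}\bigr)\,E\bigl(\tau(w)^{-1},z\tau(z)^{-1}\bigr)\Bigr),\qquad y=zw .
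\]
By \eqref{eq:E}, the argument of $\Phi$ equals
\[
E(p_1,p_2)=\sum_{\alpha,\beta}q_\alpha(p_1(y,z))\,q_\beta(p_2(y,z))\,X_{x_1}^\alpha X_{x_2}^\beta .
\]
The term with indices $(\alpha,\beta)$ has weight $[\alpha]+[\beta]$. By \eqref{eq:coeff}, with $z^{-1}y=w$, its image under $\diag\Phi$ is the kernel of $\omega_{\alpha,\beta}$. This proves \eqref{eq:expansion}, with continuity, for the sum over $[\alpha]+[\beta]\le L$. The sum in \eqref{eq:expansion} differs from it by finitely many terms of weight greater than $L$, which completes the proof.
\end{proof}

\begin{example}
For $\tau=e$ we have $p_1=e$ and $p_2=(z^{-1}y)^{-1}$. We recover the Kohn-Nirenberg formula $\sigma\sim\sum_\beta(\Delta^\beta\sigma_1)(X^\beta\sigma_2)$ of \cite{FR}. For $G=\R^n$ and $\tau(y)=y/2$ we have $p_1=z/2$, $p_2=(z-y)/2$ and $\Delta^\alpha=(-i\partial_\xi)^\alpha/\alpha!$. We recover the Moyal series
\[
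\sigma\sim\sum_{\alpha,\beta}\frac{(-1)^{|\alpha|}}{(2i)^{|\alpha|+|\beta|}\,\alpha!\,\beta!}\,\bigl(\partial_\xi^\beta\partial_x^\alpha\sigma_1\bigr)\bigl(\partial_\xi^\alpha\partial_x^\beta\sigma_2\bigr).
\]
\end{example}

\section{The choice of seminorms}\label{sec:seminorms}

The theorem in \cite{FRR} concerns the classes of \cite{FR}, which are those of Definition~\ref{def:S}. However, \cite[\S3.2]{FRR} displays only the seminorms \eqref{eq:seminorm} with $s=0$, and quotes \cite[Thm.~5.5.20]{FR} for their equivalence with the full family. We have not used this equivalence.

For $\rho=1$ it can be checked as follows. One can write $X^\gamma k=\sum_{[\eta]\ge[\gamma]}\tilde X^\eta(P_\eta k)$, a finite sum with $P_\eta$ homogeneous of degree $[\eta]-[\gamma]$, and likewise with $X$ and $\tilde X$ exchanged. Recall also that $X^\eta$ maps $L^2_s$ to $L^2_{s-[\eta]}$ and that the spaces $L^2_s$ interpolate \cite[\S4.4]{FR}. By \eqref{eq:Xconv}, the first identity leads from $s=0$ to $s\in\nu\N$, and hence to all $s\ge0$. The second then gives $s\in-\nu\N$, and hence all $s$.

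For $\rho<1$ the index $s$ cannot be dropped in general. The next example shows that composition is not continuous for the seminorms with $s=0$ alone. The composition theorem must therefore be read with the full family, as above.

\begin{example}
Let $\rho<1$, and let $G$ be the Heisenberg group with $[X_1,X_2]=X_3$ and weights $1,1,2$. Choose $f,h\in\SC(G)$ with $f*h\ne0$. For $r\ge1$ put
\[
h_r=r^Q\,h\circ D_r,\qquad g_r=\exp(r^{-\rho}X_1),\qquad k_r(y)=h_r(yg_r^{-1}).
\]
Young's inequality and interpolation give $\|h_r\|_{-t\to0}\le Cr^t$ for each $t\ge0$, and the same holds with any Schwartz function in place of $h$. By \eqref{eq:coproduct}, $\tilde q_\alpha k_r$ is a linear combination of right translates of the functions $(q'h)_r$, with coefficients $O(r^{-\rho[\alpha]})$. Right translations are isometries of $L^2$, so
\[
\|\tilde q_\alpha k_r\|_{-\rho[\alpha]\to0}\le C_\alpha .
\]
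Thus the $x$-independent kernels $k_r$ are bounded in every seminorm of order $0$ with $s=0$.

Composing on the left with the first-order operator $X_2$ gives the kernel $X_2k_r$, in any quantization. Since $\mathrm{Ad}(g_r)X_2=X_2+r^{-\rho}X_3$,
\[
\|(f\circ D_r)*X_2k_r\|_0=r^{-Q/2}\bigl\|(rX_2+r^{2-\rho}X_3)(f*h)\bigr\|_0 .
\]
Here $X_3(f*h)\neq0$, while $\|f\circ D_r\|_1\le Cr^{1-Q/2}$. Hence $\|X_2k_r\|_{1\to0}\ge c\,r^{1-\rho}$ for large $r$, which is unbounded.
\end{example}

\end{document}
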